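\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lgd}{\mathfrak{lgd}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Indecomposable Chains of Locally Generated Derivations]
{Indecomposable Chains and the Homology of the Lie Algebra of
Locally Generated Derivations}
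\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Higson and Kato that computes the
homology of the Lie algebra of locally generated derivations of $\Z^n$. The
primitive part of this homology is the homology of an explicit complex, and
a pigeonhole argument shows that the complex has the Mayer--Vietoris
property. No spectral sequences are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a discrete metric space of \emph{bounded geometry}: for each $R$
there is a finite bound on the number of points in a ball $B(x,R)$. Given
$\alpha\colon X\to\N=\{1,2,\dots\}$, form the algebraic tensor product
\[
A_\alpha(X)=\bigotimes_{x\in X}M_2(\C)^{\otimes\alpha(x)} .
\]
The derivations of $A_\alpha(X)$ that can be written as
\[
\delta=\sum_{x\in X}\ad_{H_x},\qquad H_x\in A_\alpha(B(x,R)),
\]
for some $R>0$ are called \emph{locally generated}. They form a Lie algebra
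$\lgd_\alpha(X)$. The same sums define derivations when $\alpha$ is
increased, and one sets
\[
\lgd(X)=\varinjlim_\alpha\lgd_\alpha(X).
\]
The homology of a Lie algebra with trivial coefficients is a coalgebra. We
shall abbreviate its primitive part, in the case at hand, to
\[
P_p(X)=\Prim\bigl(H_p(\lgd(X),\C)\bigr).
\]

Our purpose is to give a simpler proof of the following two results of
Higson and Kato \cite[Sec.~7.2]{HK26}.

\begin{theorem*}[See Theorem~\ref{thm-suspension} below]
If $n\ge1$ and $p\ge0$, then $P_{p+1}(\Z^n)\cong P_p(\Z^{n-1})$.
\end{theorem*}

\begin{theorem*}[See Theorem~\ref{thm-main} below]
For every $n\ge0$, the space $P_p(\Z^n)$ is one-dimensional when
$p=n{+}3,n{+}5,n{+}7,\dots$, and it is zero for all other $p$.
\end{theorem*}

The proof in \cite{HK26} goes through ideals in $\lgd(X)$ and the associated
quotient Lie algebras. It establishes an excision isomorphism, shows that the
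quotients act trivially on the homology of the ideals, and makes the pages of
the Hochschild--Serre spectral sequence into Hopf algebras. Primitive and
indecomposable elements are then followed from page to page, and a comparison
of spectral sequences completes the argument.

We shall replace all of those steps by one short exact sequence of complexes.
Taking coinvariants for a locally finite group that permutes tensor factors,
\emph{independently at each point of $X$}, turns Lie algebra chains into a
commutative differential graded Hopf algebra. Its complex of indecomposables,
$Q(X)$, has homology $P_*(X)$. A chain $\delta_1\wedge\dots\wedge\delta_p$
vanishes in $Q(X)$ if its factors fall into two groups with disjoint
supports. Now cut $\Z^n$ into $p{+}1$ thick parallel slabs, the outer two
being half-spaces. Since $p$ factors cannot occupy $p{+}1$ slabs, $Q(\Z^n)$
is spanned by chains that lie in half-spaces, and this gives the exact
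sequence. At no extra cost we obtain a coarse Mayer--Vietoris sequence, in
the sense of \cite{HRY93}, for all spaces of bounded geometry
(Theorem~\ref{thm-mv}).

Three ingredients are retained from \cite{HK26}, and are proved here in the
form that we need: the computation for a point, the Eilenberg swindle for a
half-space (compare \cite{PW85}), and the use of flips to show that
rearranging tensor factors has no effect on homology. For the last of these,
a factorization into unipotent matrices is replaced by a standard weight
argument (compare \cite[Ch.~1, \S5]{Fuk86}). The use of coinvariants to
obtain a Hopf algebra at the level of chains is borrowed from the work of
Loday and Quillen on matrix Lie algebras \cite{LQ84}. The normal form in
Section~\ref{sec-lgd} is a variant of the brick expansion of Kapustin and
Sopenko \cite[Sec.~3.2]{KS22}. For quantum cellular automata there is an
analogous suspension theorem, due to Ji and Yang \cite{JY26}, which Ludewig
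\cite{Lud26} has derived from a Mayer--Vietoris property; those works use
algebraic $K$-theory.

Beyond elementary homological algebra we shall quote only two results, both
of which are also used in \cite{HK26}: the Milnor--Moore theorem and the
classical description of the cohomology of $\mathfrak{sl}(N,\C)$. All metric
spaces below are discrete and of bounded geometry, and all homology has
trivial coefficients $\C$.

\section{Locally generated derivations as series}
\label{sec-lgd}

In this section we shall put coordinates on $\lgd(X)$.

\subsection{Normal form}
Call a pair $(x,i)\in X\times\N$ a \emph{slot}, and call $x$ its
\emph{site}. Let $A(X)$ be the algebraic tensor product of copies of
$M_2(\C)$, one for each slot. Then $A_\alpha(X)$ is the subalgebra that uses
the slots with $i\le\alpha(x)$.

\begin{definition}
A \emph{word} is an elementary tensor in $A(X)$ that has one of the matrix
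units $e_{12},e_{21},e_{22}$ in each slot of a finite nonempty set, its
\emph{support}, and the identity in every other slot. The \emph{diameter} of
a word is that of its set of sites. A \emph{local series} is a formal linear
combination $\sum c_w w$ of words such that
\begin{enumerate}[\rm(i)]
\item the words that occur have uniformly bounded diameter, and
\item each site belongs to only finitely many of the words that occur.
\end{enumerate}
\end{definition}

The words, together with $1$, form a basis of $A(X)$.

\begin{lemma}
The formula $\sum c_w w\mapsto\sum c_w\ad_w$ is a linear isomorphism from the
space of local series to $\lgd(X)$.
\end{lemma}

\begin{proof}
By (ii), the words of a local series all lie in some $A_\alpha(X)$, so we may
fix $\alpha$. Assigning each word to one of its sites puts $\sum c_w\ad_w$
into the form $\sum\ad_{H_x}$. Conversely, expanding each $H_x$ in words and
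dropping constant terms shows that the map is onto.

Suppose that $\sum c_w\ad_w=0$. Fix a slot, and let $H$ be the finite sum of
those terms $c_ww$ whose support contains it. Then $H$ commutes with the copy
of $M_2(\C)$ in that slot, so it lies in the tensor product over the other
slots. Its coefficients are therefore all zero. Since the slot was arbitrary,
the series is zero.
\end{proof}

From now on we identify derivations with local series. Since
$[\ad_v,\ad_w]=\ad_{[v,w]}$, the bracket is
\begin{equation}
\label{eq-bracket}
\Bigl[\sum a_vv,\sum b_ww\Bigr]=\sum a_vb_w[v,w],
\end{equation}
where the commutators are expanded in words and constants are dropped.

For $\Omega\subseteq X\times\N$, let $\fl(\Omega)$ be the space of local
series all of whose words are supported in $\Omega$. By \eqref{eq-bracket}
this is a Lie subalgebra, and
\begin{equation}
\label{eq-commute}
\Omega\cap\Omega'=\emptyset\quad\Rightarrow\quad
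[\fl(\Omega),\fl(\Omega')]=0 .
\end{equation}
If $Y\subseteq X$, then $\fl(Y\times\N)=\lgd(Y)$.

\subsection{Relabelings}

\begin{definition}
A \emph{relabeling} of $X$ is an injective map
$f\colon X\times\N\to X\times\N$ for which the distance between the sites of
$q$ and $f(q)$ is bounded independently of the slot $q$.
\end{definition}

A relabeling acts on $A(X)$ as an algebra endomorphism, by moving tensor
factors. It takes words to words and local series to local series. By
\eqref{eq-bracket} it defines a Lie algebra endomorphism of $\lgd(X)$, which
we shall also call $f$.

\section{Homology and primitive elements}

This section fixes notation and records the general facts that we shall use.

\subsection{The standard complex}
The homology of a Lie algebra $\fg$ is that of the exterior algebra
$\Lambda\fg$, with the differential
\begin{multline*}
\partial(\delta_1\wedge\dots\wedge\delta_p)\\
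=\sum_{i<j}(-1)^{i+j}[\delta_i,\delta_j]\wedge\delta_1\wedge\dots
\wedge\widehat{\delta_i}\wedge\dots\wedge\widehat{\delta_j}\wedge\dots
\wedge\delta_p .
\end{multline*}
For $D\in\fg$, extend $\ad_D$ to a derivation of $\Lambda\fg$. It satisfies
Cartan's formula
\begin{equation}
\label{eq-cartan}
\partial(D\wedge c)+D\wedge\partial c=-\ad_D(c).
\end{equation}
The diagonal $\fg\to\fg\times\fg$ induces a chain map
\[
\Delta\colon\Lambda\fg\longrightarrow\Lambda(\fg\times\fg)
=\Lambda\fg\otimes\Lambda\fg
\]
that respects wedge products. It makes $\Lambda\fg$ and $H_*(\fg)$ into
graded cocommutative coalgebras. An element $c$ is \emph{primitive} if
$\Delta c=c\otimes1+1\otimes c$. Homology and its primitive part both commute
with direct limits.

\begin{lemma}
\label{lem-additive}
If $\varphi$ and $\psi$ are endomorphisms of $\fg$ with commuting images,
then $(\varphi+\psi)_*c=\varphi_*c+\psi_*c$ for every primitive
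$c\in H_*(\fg)$.
\end{lemma}

\begin{proof}
The map $\varphi+\psi$ is the diagonal followed by the Lie algebra morphism
$(a,b)\mapsto\varphi(a)+\psi(b)$. In homology, the latter takes $c\otimes1$
to $\varphi_*c$ and $1\otimes c$ to $\psi_*c$.
\end{proof}

\subsection{Differential graded Hopf algebras}
Commutativity, cocommutativity and symmetric algebras are all meant in the
graded sense. A graded Hopf algebra $K=\bigoplus_{p\ge0}K_p$ is
\emph{connected} if $K_0=\C$. We write $K_+=\bigoplus_{p>0}K_p$.

\begin{theorem}[{\cite[Thm.~5.18]{MM65}}]
If $K$ is a connected, commutative and cocommutative graded Hopf algebra over
$\C$, then multiplication gives an isomorphism of Hopf algebras
$\Sym(\Prim K)\to K$.
\end{theorem}

\begin{corollary}
\label{cor-mm}
If in addition $K$ has a differential for which the structure maps are chain
maps, then there is a natural isomorphism
\[
\Prim H_*(K)\cong H_*(K_+/K_+^2).
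\]
\end{corollary}

\begin{proof}
The space $V=\Prim K$ is a subcomplex, and $K=\Sym V$ compatibly with
differentials. So $V\cong K_+/K_+^2$ as complexes. By the K\"unneth formula
and averaging over the symmetric groups, $H_*(K)=\Sym H_*(V)$. The elements
of $H_*(V)$ are primitive. There are no other primitives, because the
coproduct followed by the product is multiplication by $2^k$ on
$\Sym^kH_*(V)$, and is multiplication by $2$ on any primitive element.
\end{proof}

\section{The action of relabelings on homology}

We shall show that every relabeling acts as the identity on homology,
starting with a special case.

\subsection{Involutions}

\begin{lemma}
\label{lem-involution}
Let $\sigma$ be a relabeling of $X$ with $\sigma^2=\mathrm{id}$ that moves
only finitely many slots at each site. Then $\sigma$ induces the identity on
$H_*(\lgd(X))$.
\end{lemma}

\begin{proof}
Two slots are exchanged by conjugation with the \emph{flip}
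$\sum e_{ij}\otimes e_{ji}$, whose square is $1$. For each set $s=\{x,y\}$ of
one or two sites, let $U_s\in A(X)$ be the product of the flips for the
finitely many transpositions of $\sigma$ whose set of sites is $s$. The $U_s$
are commuting involutions, $U_s=1$ when $x$ and $y$ are far apart, and
$\sigma=\prod_s\Ad_{U_s}$ on $A(X)$. Put
\[
D_s=\ad_{(1-U_s)/2}\qquad\text{and}\qquad D=\sum_sD_s\in\lgd(X).
\]
Since $(1-U_s)/2$ is idempotent, $D_s$ is diagonalizable on $A(X)$ with
eigenvalues $k\in\{-1,0,1\}$, and $\Ad_{U_s}$ acts as $(-1)^k$ on the
$k$-eigenspace.

Let $\delta=\sum c_w\ad_w\in\lgd(X)$. By bounded geometry there is an $m$
such that each word $w$ of $\delta$ is annihilated by all but at most $m$ of
the commuting operators $D_s$. So $w$ is a sum of eigenvectors of $D$, with
integer eigenvalues $k\in[-m,m]$, on which $\sigma$ acts as $(-1)^k$. Let
$a(t)=\prod_{|k|\le m}(t-k)$, and let $b(t)$ be a polynomial with
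$b(k)=(-1)^k$ for these $k$. Then $a(D)w=0$ and $b(D)w=\sigma(w)$. Because
$[D,\ad_T]=\ad_{D(T)}$ for all $T\in A(X)$, it follows that
\[
a(\ad_D)\,\delta=0\qquad\text{and}\qquad b(\ad_D)\,\delta=\sigma(\delta).
\]
The first identity shows that $\ad_D$ is diagonalizable on $\lgd(X)$ with
integer eigenvalues. Taking $\delta$ to be an eigenvector, we see that
$\sigma$ acts as $(-1)^k$ on the $k$-eigenspace.

Both statements pass to $\Lambda\lgd(X)$, whose eigenspaces are subcomplexes.
Those with $k\ne0$ are acyclic by \eqref{eq-cartan}, and $\sigma$ is the
identity on the one with $k=0$.
\end{proof}

\subsection{General relabelings}

\begin{theorem}
\label{thm-relabel}
Every relabeling $f$ of $X$ induces the identity on $H_*(\lgd(X))$.
\end{theorem}

\begin{proof}
Any cycle lies in $\Lambda\fl(\Omega)$ for a set $\Omega$ with finitely many
slots at each site. The set $f(\Omega)$ also has finitely many slots at each
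site. So there is a site-preserving injection $h\colon\Omega\to X\times\N$
whose image misses $\Omega\cup f(\Omega)$. Let $\sigma_1$ exchange $q$ with
$h(q)$, and let $\sigma_2$ exchange $h(q)$ with $f(q)$, for all $q\in\Omega$,
each fixing the remaining slots. Then $f=\sigma_2\sigma_1$ on $\Omega$, and
Lemma~\ref{lem-involution} applies to $\sigma_1$ and $\sigma_2$.
\end{proof}

For $Y\subseteq X$ and $r\ge0$ we shall write
$Y_r=\{\,x\in X:d(x,Y)\le r\,\}$.

\begin{corollary}
\label{cor-dense}
If $Y_r=X$ for some $r$, and if $M\subseteq\N$ is infinite, then the
inclusion $\fl(Y\times M)\to\lgd(X)$ induces an isomorphism in homology.
\end{corollary}

\begin{proof}
Choose a map $\rho\colon X\to Y$ at bounded distance from the identity and,
$X$ being countable, an injection $\iota\colon X\times\N\to M$. The
relabeling $(x,i)\mapsto(\rho(x),\iota(x,i))$ maps $\lgd(X)$ into
$\fl(Y\times M)$. Its two compositions with the inclusion are a relabeling of
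$X$ and, once $M$ is identified with $\N$, a relabeling of $Y$. Both induce
the identity in homology.
\end{proof}

\section{The complex of indecomposable chains}

In this section we shall construct the complex $Q(X)$ and obtain from it the
Mayer--Vietoris sequence.

\subsection{Coinvariants}
Fix a partition of $\N$ into infinite sets $N_1,N_2,\dots$. Call
$X\times N_j$ the $j$th \emph{layer}, and call each set $\{x\}\times N_j$ a
\emph{cell}. A \emph{region} is a union of cells that is contained in
finitely many layers. Set
\[
\fg(X)=\bigcup_k\fl\bigl(X\times(N_1\cup\dots\cup N_k)\bigr)
\quad\text{and}\quad
G(X)=\bigcup_k\operatorname{Map}(X,S_k),
\]
where $S_1\subseteq S_2\subseteq\cdots$ are the symmetric groups. An element
$g\in G(X)$ acts as the relabeling that carries each cell $\{x\}\times N_j$
onto $\{x\}\times N_{g(x)(j)}$, preserving order. This action preserves
$\fg(X)$.

\begin{definition}
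We denote by $K(X)$ the complex of coinvariants
\[
K(X)=\Lambda\fg(X)\big/
\operatorname{span}\{\,gc-c: g\in G(X),\ c\in\Lambda\fg(X)\,\},
\]
and by $[c]$ the class of a chain $c$.
\end{definition}

The coproduct $\Delta$ is equivariant, so it descends to $K(X)$.

\begin{lemma}
\label{lem-coinvariants}
The inclusion and quotient maps induce isomorphisms of coalgebras
\[
H_*(\lgd(X))\stackrel\cong\longleftarrow H_*(\fg(X))
\stackrel\cong\longrightarrow H_*(K(X)).
\]
\end{lemma}

\begin{proof}
The left-hand map is a direct limit of isomorphisms, by
Corollary~\ref{cor-dense}. It is equivariant, so $G(X)$ acts trivially on
$H_*(\fg(X))$ by Theorem~\ref{thm-relabel}. Averaging now shows that passing
to coinvariants for a \emph{finite} subgroup of $G(X)$ does not change the
homology of $\Lambda\fg(X)$. But finitely many functions $X\to S_k$ are all
constant on the parts of some finite partition of $X$, so they generate a
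finite group. Hence $K(X)$ is the direct limit of the coinvariants for finite
subgroups.
\end{proof}

\subsection{Hopf algebra structure}
Given $a,b\in\Lambda\fg(X)$, choose regions $E$ and $F$ with
$a\in\Lambda\fl(E)$ and $b\in\Lambda\fl(F)$. Choose $g\in G(X)$ with
$E\cap gF=\emptyset$, for instance by moving $F$ into unused layers, and set
\begin{equation}
\label{eq-product}
[a]\cdot[b]=[a\wedge gb].
\end{equation}

\begin{lemma}
\label{lem-hopf}
The product \eqref{eq-product} is well defined, and it makes $K(X)$ a
connected, commutative and cocommutative differential graded Hopf algebra.
\end{lemma}

\begin{proof}
Suppose that also $E\cap g'F=\emptyset$. The map that is the identity on $E$
and $g'g^{-1}$ on $gF$ is, at each site, a partial permutation of the first
$k$ cells, with $k$ independent of the site. So it extends to an element of
$G(X)$, and this element takes $a\wedge gb$ to $a\wedge g'b$. Thus
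$[a\wedge gb]$ does not depend on $g$. It does not depend on $E$ and $F$
either, since a $g$ that separates larger regions also separates smaller
ones. It is therefore bilinear in $a$ and $b$. For $h\in G(X)$, the
identities
\[
a\wedge(gh^{-1})hb=a\wedge gb\qquad\text{and}\qquad
ha\wedge(hg)b=h(a\wedge gb)
\]
show that it depends only on $[a]$ and $[b]$.

Any finitely many classes have representatives in pairwise disjoint regions,
and on such representatives the product is the wedge product. So it is
associative, commutative and unital. Finally, let $a\in\Lambda\fl(E)$ and
$b\in\Lambda\fl(F)$ with $E\cap F=\emptyset$. Using \eqref{eq-commute} for
the first formula, we have
\[
\partial(a\wedge b)=\partial a\wedge b+(-1)^{\deg a}a\wedge\partial b,
\qquad
\Delta(a\wedge b)=\Delta a\wedge\Delta b .
\]
Since $\Lambda\fl(E)$ and $\Lambda\fl(F)$ are subcomplexes and subcoalgebras,
all of these wedge products represent products in $K(X)$. So $\partial$ is a
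derivation and $\Delta$ is multiplicative.
\end{proof}

\begin{definition}
The \emph{complex of indecomposable chains} is $Q(X)=K(X)_+/K(X)_+^2$.
\end{definition}

If $Y\subseteq X$, then $\fg(Y)\subseteq\fg(X)$, and $G(Y)\subseteq G(X)$ by
extension by the identity. We obtain a morphism of differential graded Hopf
algebras $K(Y)\to K(X)$, and a chain map $Q(Y)\to Q(X)$.
Lemmas~\ref{lem-coinvariants} and~\ref{lem-hopf} and Corollary~\ref{cor-mm}
give:

\begin{theorem}
\label{thm-q}
There are isomorphisms $P_p(X)\cong H_p(Q(X))$, natural with respect to
inclusions of subspaces. \qed
\end{theorem}

\subsection{Mayer--Vietoris sequence}

\begin{lemma}
\label{lem-intersection}
For every $Y\subseteq X$ the map $Q(Y)\to Q(X)$ is injective. If
$Y,Z\subseteq X$, then $Q(Y)\cap Q(Z)=Q(Y\cap Z)$ inside $Q(X)$.
\end{lemma}

\begin{proof}
Let $\pi\colon\fg(X)\to\fg(Y)$ be the linear map that deletes all words with
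a site outside $Y$. It is equivariant for the restriction homomorphism
$G(X)\to G(Y)$, and it maps $\fl(E)$ into $\fl(E\cap(Y\times\N))$ for each
region $E$. Its exterior powers therefore induce an algebra morphism
$K(X)\to K(Y)$, and so a linear map $\pi\colon Q(X)\to Q(Y)$ (which need not
be a chain map). This map is left inverse to $Q(Y)\to Q(X)$, and it takes
$Q(Z)$ into $Q(Y\cap Z)$. Both assertions follow.
\end{proof}

\begin{lemma}
\label{lem-pigeonhole}
If $X=Y\cup Z$, with $Y$ nonempty, then
\[
Q(X)=\Bigl(\bigcup_rQ(Y_r)\Bigr)+Q(Z).
\]
\end{lemma}

\begin{proof}
Consider a chain $c=\delta_1\wedge\dots\wedge\delta_p$, with $p\ge1$ and
$\delta_i\in\fg(X)$. Let $R>0$ bound the diameters of all its words. Define
the \emph{type} of a word $w$ to be
\[
\min\bigl\{\,p,\ \lfloor d(w,Y)/R\rfloor\,\bigr\}\in\{0,1,\dots,p\},
\]
where $d(w,Y)$ is the least distance from a site of $w$ to $Y$. Splitting
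each $\delta_i$ according to type and expanding, we may assume that each
$\delta_i$ consists of words of a single type.

There are $p$ factors and $p{+}1$ types, so some type $j$ does not occur. Let
\[
W=\{\,x\in X: d(x,Y)<(j{+}1)R\,\}.
\]
A word of type less than $j$ has $d(w,Y)<jR$, so all its sites lie in $W$. A
word of type greater than $j$ has no site in $W$. Hence $c=\pm a\wedge b$,
with $a\in\Lambda\fg(W)$ and $b\in\Lambda\fg(X\setminus W)$. These chains lie
in disjoint regions, so $[c]=\pm[a]\cdot[b]$. If $a$ and $b$ both have
positive degree, then $c$ vanishes in $Q(X)$. Otherwise its class lies in
$Q(W)\subseteq Q(Y_{(j+1)R})$ or in $Q(X\setminus W)\subseteq Q(Z)$.
\end{proof}

As in \cite{HRY93}, call a decomposition $X=Y\cup Z$ into nonempty subspaces
\emph{$\omega$-excisive} if each $Y_r\cap Z_r$ is contained in some
$(Y\cap Z)_s$.

\begin{theorem}
\label{thm-mv}
An $\omega$-excisive decomposition $X=Y\cup Z$ gives rise to a long exact
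sequence
\begin{multline*}
\cdots\longrightarrow P_{p+1}(Y)\oplus P_{p+1}(Z)\longrightarrow P_{p+1}(X)\\
\longrightarrow P_p(Y\cap Z)\longrightarrow P_p(Y)\oplus P_p(Z)
\longrightarrow\cdots .
\end{multline*}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem-intersection} and~\ref{lem-pigeonhole}, the maps
$c\mapsto(c,-c)$ and $(a,b)\mapsto a+b$ form a short exact sequence of
complexes
\[
0\to\bigcup_rQ(Y_r\cap Z)\to\Bigl(\bigcup_rQ(Y_r)\Bigr)\oplus Q(Z)
\to Q(X)\to0 .
\]
Corollary~\ref{cor-dense} applies to $Y\subseteq Y_r$ and, by
$\omega$-excisiveness, to $Y\cap Z\subseteq Y_r\cap Z$. So by
Theorem~\ref{thm-q} the two unions have homology $P_*(Y\cap Z)$ and $P_*(Y)$,
and the long exact homology sequence is the one stated.
\end{proof}

\section{The computation for n-space}

It remains to treat a point and a half-space, and to apply
Theorem~\ref{thm-mv}.

\subsection{The one-point space}
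We shall use the following classical fact; see \cite{Kos58} or
\cite[Ch.~2, \S1]{Fuk86}. The cohomology ring of $\mathfrak{gl}(N,\C)$ is the
exterior algebra on the classes of the cocycles
\[
\omega_p(T_1,\dots,T_p)=\sum_{\tau\in S_p}\operatorname{sign}(\tau)
\Tr\bigl(T_{\tau(1)}\cdots T_{\tau(p)}\bigr)
\]
with $p=1,3,\dots,2N{-}1$. The same holds for $\mathfrak{sl}(N,\C)$ with
$\omega_1$ omitted.

\begin{lemma}
\label{lem-point}
The space $P_p(\mathrm{pt})$ is one-dimensional for $p=3,5,7,\dots$, and zero
otherwise.
\end{lemma}

\begin{proof}
The Lie algebra $\lgd(\mathrm{pt})$ is the direct limit of the Lie algebras
$\mathfrak{sl}(2^k,\C)$ under the maps $T\mapsto T\otimes I$. The primitive
homology of $\mathfrak{sl}(N,\C)$ is dual to the space of indecomposables in
its cohomology. So $\Prim H_p(\mathfrak{sl}(N,\C))$ is zero unless
$p\in\{3,5,\dots,2N{-}1\}$, in which case $\omega_p$ maps it isomorphically
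to $\C$. The map $T\mapsto T\otimes I$ pulls $\omega_p$ back to $2\omega_p$,
so it induces an isomorphism on $\Prim H_p$ once $k$ is large.
\end{proof}

\subsection{Half-spaces}
Let $\Z^n_+$ and $\Z^n_-$ be the subsets of $\Z^n$ on which the last
coordinate is nonnegative and nonpositive, respectively.

\begin{lemma}
\label{lem-swindle}
If $n\ge1$, then $P_p(\Z^n_\pm)=0$ for all $p$.
\end{lemma}

\begin{proof}
By symmetry we need only consider $\Z^n_+$. Let $e=(0,\dots,0,1)$, and define
two relabelings by
\[
u(x,i)=(x+e,2i)\qquad\text{and}\qquad v(x,i)=(x,2i-1).
\]
For $\delta\in\lgd(\Z^n_+)$, put
\[
\Phi(\delta)=\sum_{k\ge0}u^kv(\delta).
\]
This is a local series, because $u$ and $v$ preserve diameters, and a site
with last coordinate $t$ occurs only in the summands with $k\le t$. The
relabelings $u^kv$ have pairwise disjoint images, so $\Phi$ is a Lie algebra
morphism by \eqref{eq-bracket}. Moreover $\Phi=v+u\Phi$, and the images of
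$v$ and $u\Phi$ commute by \eqref{eq-commute}. If $c$ is a primitive class,
then Lemma~\ref{lem-additive} and Theorem~\ref{thm-relabel} give
\[
\Phi_*c=v_*c+u_*\Phi_*c=c+\Phi_*c,
\]
and so $c=0$.
\end{proof}

\subsection{Suspension isomorphism}

\begin{theorem}
\label{thm-suspension}
For $n\ge1$ and $p\ge0$ there is an isomorphism
\[
\Prim\bigl(H_{p+1}(\lgd(\Z^n),\C)\bigr)\stackrel\cong\longrightarrow
\Prim\bigl(H_p(\lgd(\Z^{n-1}),\C)\bigr).
\]
Both sides are zero when $p=0$.
\end{theorem}

\begin{proof}
The decomposition $\Z^n=\Z^n_-\cup\Z^n_+$ is $\omega$-excisive, and the
intersection is $\Z^{n-1}$. By Lemma~\ref{lem-swindle}, the connecting maps
in Theorem~\ref{thm-mv} are isomorphisms. There are no nonzero primitive
elements in degree zero.
\end{proof}

\begin{theorem}
\label{thm-main}
For every $n\ge0$,
\[
\Prim\bigl(H_p(\lgd(\Z^n),\C)\bigr)\cong
\begin{cases}
\C&p=n{+}3,\ n{+}5,\ n{+}7,\dots\\
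0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm-suspension} repeatedly. If $p\le n$, then we reach
$P_0(\Z^{n-p})=0$. If $p>n$, then we reach $P_{p-n}(\mathrm{pt})$, which is
given by Lemma~\ref{lem-point}.
\end{proof}

The proof of Corollary~\ref{cor-mm} shows in addition that the whole of
$H_*(\lgd(\Z^n),\C)$ is the graded symmetric algebra on these classes.

\subsection{Derivations that fix a state}
Higson and Kato also consider the subalgebra $\lgd^0(X)$ of those $\delta$
with $\varphi\circ\delta=0$, where $\varphi\colon A(X)\to\C$ is the tensor
product of the functionals $T\mapsto T_{11}$. We close by noting that the
argument covers it too.

Call a word \emph{pure} if its factors are all $e_{12}$ or all $e_{21}$. If
$w$ is not pure, then $\varphi(wT)=\varphi(Tw)=0$ for all $T$. If $w$ is pure
and $T$ is its transpose, then $\varphi(\delta(T))$ is, up to sign, the
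coefficient of $w$ in $\delta$. So $\lgd^0(X)$ consists of the local series
in which no pure word occurs. This condition is preserved by relabelings, by
deleting words, and by $\Phi$. The derivation $D$ of
Lemma~\ref{lem-involution} lies in $\lgd^0(X)$, since
$\varphi(U_sT)=\varphi(T)=\varphi(TU_s)$. Hence the proofs of
Theorems~\ref{thm-mv} and~\ref{thm-suspension} apply to $\lgd^0$ without
change.

For a point, $\lgd^0$ is the direct limit of the Lie algebras
$\mathfrak{gl}(2^k{-}1,\C)$ of matrices of size $2^k$ whose first row and
column vanish. The connecting maps are again $T\mapsto T\otimes I$, and the
proof of Lemma~\ref{lem-point} applies with $\omega_1$ restored. Therefore
$\Prim H_p(\lgd^0(\Z^n),\C)$ is one-dimensional for
$p=n{+}1,n{+}3,n{+}5,\dots$, and zero otherwise.

\end{document}
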